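\documentclass[12pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\def\PP{\mathbb{P}}
\def\EE{\mathbb{E}}
\def\RR{\mathbb{R}}
\def\ZZ{\mathbb{Z}}
\def\eee{\mathscr{E}}
\def\fff{\mathscr{F}}
\def\bb{\mathcal{B}}
\def\e{\varepsilon}
\def\a{\alpha}
\def\one{\mathbf{1}}
\newcommand{\ang}[1]{\langle #1\rangle}

\title[Optimal upper escape rate]{The optimal upper escape rate of symmetric Markov processes under volume growth}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We find the optimal upper escape rate, including its constant, that a bound on volume growth imposes on a symmetric Markov process. The result holds for regular Dirichlet forms without killing, and so covers weighted graphs, Riemannian manifolds and jump-diffusions. For every volume bound, the rate is attained by a birth and death chain. In particular, the $\log\log r$ term in the theorems of Hsu--Qin and Huang--Shiozawa can be removed. We also characterize the volume bounds for which no restriction on the size of the jumps is needed.
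\end{abstract}

\maketitle

\section{Introduction}

\subsection{Brownian motion and Markov chains}
The law of the iterated logarithm says how far Brownian motion on the line can travel by time $t$, and it gives the exact constant. On a general space one asks for a bound that depends only on the growth of the volume of balls. We first fix a framework for this question.

Let $V$ be a locally compact separable metric space and $\mu$ a Radon measure on $V$ with full support. Let $(\eee,\fff)$ be a regular Dirichlet form on $L^2(V,\mu)$ with no killing part, so that
\[
\eee(u,u)=\frac12\mu^c_{\ang u}(V)+\frac12\iint (u(x)-u(y))^2J(dx,dy),\qquad u\in\fff\cap C_c(V).
\]
Here $\mu^c_{\ang u}$ is the strongly local energy measure and $J$ is symmetric. Denote by $((X_t)_{t\ge0},\PP_x)$ the associated Hunt process and by $\zeta$ its lifetime.

\begin{defi}
A continuous function $\rho:V\to[0,\infty)$ in $\fff_{\rm loc}$ is \emph{adapted} if the balls $B_r=\{\rho\le r\}$ are compact and
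\begin{equation}\label{eq-adapted}
\mu^c_{\ang\rho}(dx)+\int_{y\in V}(\rho(x)-\rho(y))^2J(dx,dy)\le\mu(dx).
\end{equation}
It has \emph{bounded jumps} if $|\rho(x)-\rho(y)|\le s_0$ holds $J$-a.e.\ for some constant $s_0>0$. An increasing function $R(t)$ is an \emph{upper rate function} if, for quasi every (q.e.) $x$, we have $\PP_x$-a.s.\ that $\zeta=\infty$ and $\rho(X_t)\le R(t)$ for all large $t$.
\end{defi}

An adapted $\rho$ is fixed throughout. One example is the distance from a point of a complete Riemannian manifold, with generator $\frac12\Delta$. Another is a weighted graph $(V,w,\mu)$, where $V$ is countable, $J=w$ has finite row sums, and $X$ is the minimal chain with jump rates $w(x,y)/\mu(x)$. If $d$ is a pseudo metric with finite balls and
\[
\sum_y w(x,y)d(x,y)^2\le\mu(x)\qquad(x\in V),
\]
then $\rho=d(\bar x,\cdot)$ is adapted. In that case $d$ is called adapted too. In both examples ``q.e.\ $x$'' can be read as ``every $x$''.

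Upper rate functions on manifolds were derived from volume growth by Grigor'yan \cite{Gri99}, Grigor'yan and Hsu \cite{GH}, and Hsu and Qin \cite{HQ}. For graphs, Huang \cite{Hua} treated growth that is at most exponential, and Huang and Shiozawa \cite{HS} reached the same formula as on manifolds.

\begin{thm}[Hsu and Qin \cite{HQ}; Huang and Shiozawa \cite{HS}]\label{thm-known}
Let $V$ be either a complete Riemannian manifold, or a locally finite connected weighted graph with $\inf_x\mu(x)>0$ and an adapted path metric whose edge lengths are at most $1$. Suppose that
\begin{equation}\label{eq-Grigoryan}
\int^\infty\frac{r\,dr}{\log(e+\mu(B_r))}=\infty .
\end{equation}
Then, for suitable constants $c,C,\hat R>0$, the function $C\psi^{-1}(t)$ is an upper rate function, where
\[
\psi(R)=c\int_{\hat R}^R\frac{r\,dr}{\log\mu(B_r)+\log\log r}.
\]
\end{thm}

Ouyang \cite{Ouy} extended the manifold case to strongly local forms. Shiozawa \cite{Shi} obtained upper rate functions for jump-diffusions from the growth of the volume and of the coefficients. These results do not identify the best constant, although at the growth $\mu(B_r)\approx e^{r^2}$ the constant determines the exponent of the rate function. For discrete time walks and the graph metric, bounds with explicit constants were proved by Vir\'ag \cite{Vir}, following Barlow and Perkins \cite{BP}; see Remark \ref{rem-Virag}.

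Conservativeness is better understood. It follows from \eqref{eq-Grigoryan} on manifolds by Grigor'yan \cite{Gri86}, and on graphs by Folz \cite{Fol} and Huang, Keller and Schmidt \cite{HKS}. Recently Gu, Hao, Huang and Sun \cite{GHHS} replaced volume by capacity on graphs, and Ding, Huang, Liu and Zhou \cite{DHLZ} proved the capacity and volume criteria for regular Dirichlet forms without killing. The conservativeness assertions below are therefore known, although our proofs do not use these results.

\subsection{Main result}
A \emph{profile} is a nondecreasing function $f:[0,\infty)\to[1,\infty)$ such that $f(r)\to\infty$ and $\int^\infty r\,dr/f(r)=\infty$. Call a function $g$ on $[0,R]$ \emph{admissible} if it is absolutely continuous, $g'>0$ a.e., and $0\le g\le f$. Set
\begin{equation}\label{eq-Psi}
\Psi_f(R)=\inf\left\{\int_0^R\frac{2\,dr}{g'(r)}:\ g\text{ is admissible on }[0,R]\right\}.
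\end{equation}
The integral is the mean time in which the diffusion on the half-line with volume function $e^{g}$ travels from $0$ to $R$. By Lemma \ref{lem-Psi}, $\Psi_f$ is an increasing homeomorphism of $[0,\infty)$. Our main theorem says that no symmetric process is asymptotically faster than these diffusions.

\begin{thm}\label{thm-main}
Let $f$ be a profile with $\mu(B_r)\le Ce^{f(r)}$ for all $r\ge0$. Assume one of the following:
\begin{enumerate}
\item[(A)] $\rho$ has bounded jumps;
\item[(B)] $\displaystyle\int^\infty\frac{dr}{rf(r)}<\infty$.
\end{enumerate}
Then, for q.e.\ $x$, we have $\PP_x$-a.s.\ that $\zeta=\infty$ and
\begin{equation}\label{eq-main}
\limsup_{t\to\infty}\frac{\Psi_f(\rho(X_t))}{t}\le1 .
\end{equation}
Equivalently, $\Psi_f^{-1}((1+\e)t)$ is an upper rate function for every $\e>0$.
\end{thm}

Neither the conclusion nor condition (B) can be improved, for any profile.

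\begin{thm}\label{thm-sharp}
Let $f$ be a profile.
\begin{enumerate}
\item There is a birth and death chain, with an adapted path metric whose edge lengths are at most $1$, such that $\mu(B_r)\le Ce^{f(r)}$ and equality holds in \eqref{eq-main} a.s.
\item If {\rm(B)} fails, there is a locally finite weighted tree, with an adapted path metric whose edge lengths are unbounded, such that $\mu(B_r)\le Ce^{f(r)}$ and the left side of \eqref{eq-main} is infinite a.s.
\end{enumerate}
\end{thm}

The hypothesis $\inf_x\mu(x)>0$ of \cite{HS} is thus unnecessary. When it does hold, one gains a factor $r$ in the volume, and the result is again optimal.

\begin{thm}\label{thm-graph}
Let $f$ be a profile with $f(r)/\log\log r\to\infty$. Consider a weighted graph with $\inf_x\mu(x)>0$ on which $\rho$ has bounded jumps and $\mu(B_r)\le C(1+r)e^{f(r)}$. Then the conclusion of Theorem \ref{thm-main} holds. Equality in \eqref{eq-main} is attained by a birth and death chain with the counting measure and an adapted path metric whose edge lengths are at most $1$.
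\end{thm}

In the form of Theorem \ref{thm-known}, the result reads as follows.

\begin{cor}\label{cor-integral}
Suppose that $\rho$ has bounded jumps, $\mu(V)=\infty$, and \eqref{eq-Grigoryan} holds. Let $\mu(B_{\hat R})\ge e$. Then, for every $c<1$, the inverse of
\[
\psi(R)=c\int_{\hat R}^R\frac{r\,dr}{\log\mu(B_r)}
\]
is an upper rate function. The statement is false for every $c>1$.
\end{cor}

If $\mu(V)<\infty$, then $\rho(X_t)=o(\sqrt t)$; see Proposition \ref{prop-finite}. For the usual growth conditions we obtain the following constants.

\begin{cor}\label{cor-explicit}
Let $D,K>0$. In {\rm(1)} and {\rm(2)} assume that $\rho$ has bounded jumps. Each bound below holds $\PP_x$-a.s.\ for q.e.\ $x$, and each is attained.
\begin{enumerate}
\item If $\mu(B_r)\le C(\log(e+r))^D$, then $\limsup\rho(X_t)/\sqrt{t\log\log t}\le\sqrt{D/2}$.
\item If $\mu(B_r)\le C(1+r)^D$, then $\limsup\rho(X_t)/\sqrt{t\log t}\le\sqrt D/2$. On graphs with $\inf_x\mu(x)>0$ and $D>1$, the bound is $\sqrt{D-1}/2$.
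\item If $\mu(B_r)\le Ce^{Kr^\beta}$ with $0<\beta<2$, then
\[
\limsup\frac{\rho(X_t)^{2-\beta}}{t}\le
\begin{cases}K/2,&\beta\le1,\\ K\beta(2-\beta)/2,&\beta\ge1.\end{cases}
\]
\item If $\mu(B_r)\le Ce^{Kr^2}$, then $\limsup t^{-1}\log\rho(X_t)\le K$.
\item If $\mu(B_r)\le Ce^{Kr^2\log(e+r)}$, then $\limsup t^{-1}\log\log(e+\rho(X_t))\le K$.
\end{enumerate}
\end{cor}

\begin{rem}\label{rem-Virag}
Consider the discrete time walk on a locally finite weighted graph, with the graph metric. Running it at the times of a Poisson process puts it in our setting, with $\mu(x)=\sum_yw(x,y)$. Suppose that the edges at distance $n$ have total weight at most $Cn^p$, where $p\ge0$. Vir\'ag \cite[Corollary 20]{Vir} bounds the upper limit in (2) by $\sqrt{p+2}/2$, whereas we get $\sqrt{p+1}/2$. The former constant is stated in \cite{Vir} to be sharp. The examples there are assembled from finite paths for which the ratio of the weights of the two \emph{endpoints} is $n^p$. Our result shows that this constant is not sharp when the weight bound is imposed at every distance.

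For growth $e^{Kr}$, on the other hand, Vir\'ag's bound $\tanh(K/2)$ on the speed is smaller than our $K/2$. It is specific to walks with steps of unit length.
\end{rem}

\begin{rem}
Some lower bound on $f$ is needed in Theorem \ref{thm-graph}, by the law of the iterated logarithm on $\ZZ$. We do not determine the best constant for graphs with $\inf_x\mu(x)>0$ in the window $\log(\mu(B_r)/r)=O(\log\log r)$. Theorem \ref{thm-main} has no such restriction.
\end{rem}

\subsection{Idea and approach}
Exit times of jump processes have Poisson tails, which are too heavy when the volume grows fast. In \cite{Fol,HS,HKS} this is overcome by subdividing edges, which is possible only on graphs. We leave the process unchanged and discount each path by its squared increments, as in the theory of self-normalized martingales \cite{BT}. Under this discount, a Gaussian bound with the exact constant holds for every reversible chain (Lemma \ref{lem-discrete}).

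To prove it, we test the equation for a killed Green function $G$ against a truncated power of $(G+\kappa)e^{-\lambda v}$, where $v$ is a cutoff function. The exponential weight goes back to Davies \cite{Dav}. A truncated logarithm of the resolvent is used as a test function in \cite{DHLZ}. Sampling along a fine time grid then gives an estimate for general Dirichlet forms.

Two further steps produce $\Psi_f$. First, we choose one cutoff function for each scale from the convex minorant of $f$, and combine the scales with weights that lose nothing. Second, we sum the error probabilities with the help of the maximal ergodic theorem. This shows in effect that only $O(\log\mu(B_r))$ of the scales below $r$ matter, and it is the reason why no $\log\log r$ appears.

Section \ref{sect-settings} collects preliminaries, and Section \ref{sect-exit} contains the exit time estimate. The upper bounds are proved in Section \ref{sect-proof} and their optimality in Section \ref{sect-examples}. The letter $C$ stands for a positive constant whose value may change. We write $\Psi=\Psi_f$.

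\section{Settings}\label{sect-settings}

Our reference for Dirichlet forms is \cite{FOT}. Note that our $J$ is twice the jumping measure used there.

\subsection{Analytic side}
A \emph{cutoff} is a continuous piecewise linear function $\phi:[0,\infty)\to[0,1]$ with finitely many pieces and compact support. For such $\phi$, the function $v=\phi(\rho)$ lies in $\fff\cap C_c(V)$. The measure $\mu^c_{\ang\rho}$ charges no level set of $\rho$ (see \cite[Theorem 4.3.8]{CF}), and by the chain rule the energy measure of $v$ is
\[
\phi'(\rho)^2\mu^c_{\ang\rho}(dx)+\int_{y\in V}(v(x)-v(y))^2J(dx,dy).
\]
By \eqref{eq-adapted} it has a bounded density $\Gamma_\phi$ with respect to $\mu$, and $\int\Gamma_\phi\,d\mu=2\eee(v,v)$. The next lemma is a form of the radial averaging in \cite[Lemma 3.5]{DHLZ}.

\begin{lem}\label{lem-energy}
Let $\phi_1,\dots,\phi_k$ be cutoffs vanishing on $[r,\infty)$, and let $c_i\ge0$ satisfy $\sum_ic_i(\phi_i')^2\le1$ a.e. Then $W=\sum_ic_i\Gamma_{\phi_i}$ satisfies $W\le1$ $\mu$-a.e.\ and $\int W\,d\mu\le2\mu(B_r)$.
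\end{lem}

\begin{proof}
By the Cauchy--Schwarz inequality, $\sum_ic_i(\phi_i(s)-\phi_i(t))^2\le(s-t)^2$. Hence $W\le1$ by \eqref{eq-adapted}. The local part of $W\mu$ is carried by $B_r$. The jump part comes from pairs with at least one point in $B_r$. Since $J$ is symmetric, $\int W\,d\mu\le2\int_{B_r}W\,d\mu$.
\end{proof}

Let $P_t$ be the transition function and $R_\a=\int_0^\infty e^{-\a t}P_t\,dt$ the resolvent. For $0\le h\in L^1(V,\mu)$ and any sequence $\a_n>0$, the function $h^*=\sup_n\a_nR_{\a_n}h$ satisfies
\begin{equation}\label{eq-maximal}
\mu(h^*>s)\le\frac2s\int h\,d\mu,\qquad s>0.
\end{equation}
Indeed, the Hopf--Dunford--Schwartz maximal ergodic inequality \cite[Section VIII.7]{DS} is the same bound for $\sup_t t^{-1}\int_0^tP_sh\,ds$, and $\a R_\a h$ is an average of these means.

\subsection{Probabilistic side}
Functions are set equal to $0$ at the cemetery point. For $h\ge0$ we write $\PP_h=\int\PP_x\,h(x)\mu(dx)$. Let
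\[
\tau_r=\inf\{t\in[0,\zeta):\rho(X_t)>r\},\qquad\inf\emptyset=\infty .
\]
As there is no killing, $X_{\zeta-}$ is the cemetery point a.s.\ on $\{\zeta<\infty\}$ \cite[Lemma 4.5.2]{FOT}. Since balls are compact,
\begin{equation}\label{eq-lifetime}
\tau_r<\zeta\ \text{ for all }r,\quad\text{a.s.\ on }\{\zeta<\infty\}.
\end{equation}

For a cutoff $\phi$ and $v=\phi(\rho)$ we use the Fukushima decomposition \cite[Chapter 5]{FOT}
\begin{equation}\label{eq-Fukushima}
v(X_t)-v(X_0)=M_t+N_t .
\end{equation}
Here $M$ is a square integrable martingale additive functional with
\[
\ang M_t=\int_0^t\Gamma_\phi(X_s)\,ds,
\]
and $N$ is a continuous additive functional with $\int\EE_x[N_t^2]\,\mu(dx)=o(t)$ as $t\to0$. We write $[M]$ for the quadratic variation of $M$ and $\Delta M_s$ for its jumps. Under (A), the L\'evy system formula gives $|\Delta M_s|\le s_0\|\phi'\|_\infty$ for all $s$, a.s.

\subsection{The function $\Psi$}

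\begin{lem}\label{lem-Psi}
Let $f$ be a profile, and put $I(R)=\int_0^Rr\,dr/f(r)$.
\begin{enumerate}
\item $\Psi(R')\ge\Psi(R)+2(R'-R)^2/f(R')$ for $R'>R\ge0$, and $\Psi(cR)\le c^2\Psi(R)$ for $c\ge1$.
\item $I\le\Psi\le4I$. Thus $\Psi$ is an increasing homeomorphism of $[0,\infty)$.
\item If $f$ is concave, then $\Psi(R)=2R^2/f(R)$.
\item If $f$ is convex and $C^1$ on $[1,\infty)$ with $f'(1)>0$, then $\Psi(R)=\int_1^R2\,dr/f'(r)+O(1)$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) If $g$ is admissible on $[0,R']$, then $(R'-R)^2\le f(R')\int_R^{R'}dr/g'$. If $g$ is admissible on $[0,R]$, then $g(\cdot/c)$ is admissible on $[0,cR]$.

(2) The lower bound is a classical inequality of Hardy type. For admissible $g$ we have $r^4/4\le f(r)\int_0^rs^2ds/g'(s)$, and so
\[
I(R)\le\int_0^R\frac4{r^3}\int_0^r\frac{s^2\,ds}{g'(s)}\,dr\le\int_0^R\frac{2\,ds}{g'(s)} .
\]
For the upper bound, define $g$ by $g(0)=0$ and $1/g'(r)=\int_0^Rds/f(s\vee r)$. Then $g'$ is nondecreasing, so $g(r)\le rg'(r)\le f(r)$. Moreover $\int_0^R2\,dr/g'=4I(R)$. Continuity and strict monotonicity follow from (1).

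(3) The function $g(r)=rf(R)/R$ is admissible, and (1) gives the matching lower bound.

(4) For the upper bound take $g(r)=r$ on $[0,1]$ and $g=f-f(1)+1$ on $[1,R]$. Conversely, any admissible $g$ satisfies $1/g'\ge1/f'+(f'-g')/(f')^2$. Since $f-g\ge0$ and $(f')^{-2}$ is nonincreasing, integration by parts gives $\int_1^R(f'-g')(f')^{-2}dr\ge-f(1)/f'(1)^2$.
\end{proof}

\section{Estimate of exit times}\label{sect-exit}

Throughout this section,
\[
\Phi(t)=\min\{t^2/8,\,|t|\}.
\]

\subsection{Reversible chains in discrete time}
The following inequality takes the place of the chain rule.

\begin{lem}\label{lem-two-point}
Let $\theta:\RR\to\RR$ be nondecreasing and $a$-Lipschitz. For $p_1,p_2>0$ and $u_1,u_2\in\RR$, set $\chi_i=\exp\theta(\log p_i-u_i)$. Then
\[
p_1\chi_2+p_2\chi_1\le e^{a\Phi(u_2-u_1)}(p_1\chi_1+p_2\chi_2).
\]
\end{lem}

\begin{proof}
Put $s=\log(p_2/p_1)$, $d=\log(\chi_2/\chi_1)$ and $u=u_2-u_1$. Then $d=a'(s-u)$ for some $a'\in[0,a]$, and
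\[
\log\frac{p_1\chi_2+p_2\chi_1}{p_1\chi_1+p_2\chi_2}
=\log\frac{\cosh((s-d)/2)}{\cosh((s+d)/2)}
=\int_{|s+d|/2}^{|s-d|/2}\tanh t\,dt .
\]
This is nonpositive if $sd\ge0$. If $sd<0$, then $s$ lies between $0$ and $u$, so that $|sd|\le au^2/4$ and $|d|\le a|u|$. As $\tanh t\le\min\{t,1\}$, the integral is at most $\min\{|sd|/2,|d|\}\le a\Phi(u)$.
\end{proof}

Let $P(x,dy)$ be a $\mu$-symmetric sub-Markov kernel on $V$, and $(Y_n)$ the corresponding chain. Let $v:V\to[0,1]$ be Borel, and let $h\ge0$ be a bounded integrable Borel function vanishing outside $\{v=1\}$. For $q\in(0,1)$ set
\[
\bar G=\sum_{n\ge0}q^nP^nh,\qquad \gamma(x)=\int(v(x)-v(y))^2P(x,dy).
\]
Let $\nu=\inf\{n:Y_n\in V,\ v(Y_n)=0\}$.

\begin{lem}\label{lem-discrete}
Let $a,\kappa>0$, $\lambda>\ell>0$ and $c=e^{-a(\lambda-\ell)}$. Put
\[
\Pi=\EE_h\Big[q^\nu\exp\Big(-a\sum_{n=1}^\nu\Phi\big(\lambda v(Y_n)-\lambda v(Y_{n-1})\big)\Big);\ \nu<\infty\Big].
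\]
Then
\begin{equation}\label{eq-discrete}
(1-c)\Pi\le\frac{a\lambda^2}8\int(\kappa+c\bar G)\gamma\,d\mu+\int_{\{\bar G>(e^\ell-1)\kappa\}}h\,d\mu .
\end{equation}
\end{lem}

\begin{proof}
Set $k(x,y)=\exp(-a\Phi(\lambda v(x)-\lambda v(y)))$ and $K(x,dy)=qk(x,y)P(x,dy)$. The kernel $K$ is $\mu$-symmetric. With $D=\{v>0\}$, define
\[
G=\sum_{n\ge0}(\one_DK)^nh .
\]
Then $G$ is bounded and integrable, $G\le\bar G$, and $G=0$ on $D^c$. By the definition of $G$ and by symmetry,
\begin{equation}\label{eq-G}
KG-G=\one_{D^c}KG-h,\qquad \Pi=\int_{D^c}KG\,d\mu .
\end{equation}
Our test function is $\varphi=\chi-c$, where
\[
\chi=\exp\theta\big(\log(1+G/\kappa)-\lambda v\big),\qquad\theta(z)=a\max\{\ell-\lambda,\min\{z,0\}\}.
\]
We have $0\le\varphi\le1-c$. Moreover $\varphi=1-c$ on $D^c$, and $\varphi=0$ on $\{v=1,\ \bar G\le(e^\ell-1)\kappa\}$. Multiplying the first identity in \eqref{eq-G} by $\varphi$ and integrating gives
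\[
(1-c)\Pi=\int G(K\varphi-\varphi)\,d\mu+\int h\varphi\,d\mu .
\]
The last integral is bounded by the last term of \eqref{eq-discrete}.

For functions $F_1,F_2$ on $V$, define a function of $(x,y)$ by
\[
b(F_1,F_2)=k(x,y)\big(F_1(x)F_2(y)+F_1(y)F_2(x)\big)-F_1(x)F_2(x)-F_1(y)F_2(y).
\]
Since $q\le1$, $P1\le1$ and $G,\varphi\ge0$, symmetry yields
\[
\int G(K\varphi-\varphi)\,d\mu\le\frac12\iint b(G,\varphi)\,P(x,dy)\mu(dx).
\]
Lemma \ref{lem-two-point}, with $p=1+G/\kappa$ and $u=\lambda v$, says that $b(G+\kappa,\chi)\le0$. By bilinearity and $\chi\le1$,
\begin{align*}
b(G,\varphi)&=b(G+\kappa,\chi)-\kappa\,b(1,\chi)-c\,b(G,1)\\
&\le(1-k(x,y))\big(2\kappa+cG(x)+cG(y)\big).
\end{align*}
Finally $1-k(x,y)\le a\lambda^2(v(x)-v(y))^2/8$. One more use of symmetry gives \eqref{eq-discrete}.
\end{proof}

\subsection{Passage to continuous time}
In the rest of this section, $\phi$ is a cutoff vanishing on $[r,\infty)$, $v=\phi(\rho)$, and $M,N$ are as in \eqref{eq-Fukushima}. The function $h\ge0$ is bounded and Borel, vanishes outside $\{v=1\}$, and has $\int h\,d\mu\le1$. The numbers $\a,H>0$ satisfy
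\begin{equation}\label{eq-H}
\a R_\a h\le H\quad\mu\text{-a.e.\ on }\{h>0\}.
\end{equation}
One can always take $H\ge\|h\|_\infty$.

The function $\Phi_0(t)=t^2/8-\Phi(t)$ is continuous and nonnegative, and it vanishes on $[-8,8]$. For $\lambda>0$ we define the increasing right continuous process
\[
A_t=\frac{\lambda^2}8[M]_t-\sum_{s\le t}\Phi_0(\lambda\Delta M_s)
=\frac{\lambda^2}8\ang{M^c}_t+\sum_{s\le t}\Phi(\lambda\Delta M_s),
\]
where $M^c$ is the continuous martingale part of $M$.

\begin{prop}\label{prop-Laplace}
Let $a>0$, $\lambda>\ell>0$ and $c=e^{-a(\lambda-\ell)}$. Then
\[
(1-c)\,\EE_h\big[e^{-\a\tau_r-aA_{\tau_r}};\tau_r<\infty\big]
\le\frac{a\lambda^2}{8\a}\int\Big(\frac{2H}{e^\ell-1}+c\,\a R_\a h\Big)\Gamma_\phi\,d\mu .
\]
\end{prop}

\begin{proof}
For $\delta=2^{-m}$ apply Lemma \ref{lem-discrete} with
\[
Y_n=X_{n\delta},\qquad q=e^{-\a\delta},\qquad\kappa=\frac{2H}{\a\delta(e^\ell-1)},
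\]
and let $m\to\infty$. For a process $Z$ write $\Delta_nZ=Z_{n\delta}-Z_{(n-1)\delta}$. The Markov property and $P_th\le\|h\|_\infty$ give
\begin{equation}\label{eq-N}
\sup_n\EE_h[(\Delta_nN)^2]\le\|h\|_\infty\int\EE_x[N_\delta^2]\,\mu(dx)=o(\delta).
\end{equation}

\emph{The right side of \eqref{eq-discrete}.} The Riemann sums $\delta\bar G$ converge to $R_\a h$ in $L^2(V,\mu)$. By \eqref{eq-H}, the last term of \eqref{eq-discrete} is at most $\|h\|_\infty\,\mu(|\delta\bar G-R_\a h|>H/\a)$, which tends to $0$. Next,
\[
\int\gamma\,d\mu\le2\int v(v-P_\delta v)\,d\mu\le2\delta\,\eee(v,v)=\delta\int\Gamma_\phi\,d\mu .
\]
Finally,
\[
\int\bar G\gamma\,d\mu\le\sum_{n\ge1}q^{n-1}\EE_h[(\Delta_nM+\Delta_nN)^2].
\]
Here $\sum_nq^{n-1}\EE_h[(\Delta_nN)^2]\to0$ by \eqref{eq-N}, while
\[
\sum_{n\ge1}q^{n-1}\EE_h[(\Delta_nM)^2]\le e^{\a\delta}\,\EE_h\int_0^\infty e^{-\a t}\Gamma_\phi(X_t)\,dt=e^{\a\delta}\int (R_\a h)\Gamma_\phi\,d\mu .
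\]
Thus the upper limit of the right side of \eqref{eq-discrete} is at most the asserted bound.

\emph{The left side of \eqref{eq-discrete}.} Fix a dyadic rational $t>0$. We have $\sum_{n\le t/\delta}(\Delta_nM)^2\to[M]_t$ in $\PP_h$-measure. By \eqref{eq-N}, the same holds with $v(X)$ in place of $M$ in the sum. The path $v(X)$ is c\`adl\`ag with the same jumps as $M$, and $\Phi_0$ is continuous and vanishes near $0$. Hence, pathwise,
\[
\sum_{n\le t/\delta}\Phi_0(\lambda\Delta_nv(X))\to\sum_{s\le t}\Phi_0(\lambda\Delta M_s).
\]
Along a subsequence we therefore have, a.s.\ and for all dyadic $t$,
\[
S^\delta_t:=\sum_{n\le t/\delta}\Phi(\lambda\Delta_nv(X))\to A_t .
\]
Suppose that $\tau_r<\infty$. Since $\{\rho>r\}$ is open and $X$ is right continuous, there are dyadic times $t>\tau_r$, arbitrarily close to $\tau_r$, with $t<\zeta$ and $\rho(X_t)>r$. For such $t$ and small $\delta$ we have $\nu\delta\le t$, so the integrand in $\Pi$ is at least $\exp(-\a t-aS^\delta_t)$. The right continuity of $A$ and Fatou's lemma complete the proof.
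\end{proof}

\subsection{A Gaussian bound}
We now replace $A$ by the predictable process $\ang M$. Let $j\in(0,\infty]$ be an almost sure bound for the jumps $|\Delta M_s|$.

\begin{prop}\label{prop-crossing}
Let $0<\e<1/10$. There is a constant $C$, depending only on $\e$, such that for all $F\ge1$,
\begin{multline*}
\PP_h\Big(\tau_r\le\frac1\a,\ \ang M_{\tau_r}\le\frac{2(1-3\e)}F\Big)\\
\le\frac C\a F^2e^{-\e^2F}\int\big(He^{-F}+\a R_\a h\big)\Gamma_\phi\,d\mu+C\min\Big\{\frac1F,\,j\Big\}.
\end{multline*}
\end{prop}

\begin{proof}
Denote the event by $\bb$. Choose
\[
a=\e,\qquad\ell=\frac F{1-\e},\qquad\lambda=2\ell,\qquad s=\frac{2(1-2\e)}\ell\ge\frac{2(1-3\e)}F .
\]
Then $c=e^{-\e\ell}$ and $\lambda^2s/8=(1-2\e)\ell$.

Let $\tilde A$ be the compensator of $A$. The process $\lambda^2[M]/8-A$ is increasing, so $\tilde A$ is continuous and $\tilde A\le\lambda^2\ang M/8$. The martingale $L=A-\tilde A$ has finite variation and jumps $\Phi(\lambda\Delta M)$. From $\Phi(t)^2\le t^2\min\{1,|t|\}$ we get $[L]\le\lambda^2\min\{1,\lambda j\}[M]$.

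Consider the stopping time $S=\tau_r\wedge\a^{-1}\wedge\inf\{t:\ang M_t>s\}$. It satisfies $\ang M_S\le s$, and so Chebyshev's inequality gives
\[
\PP_h(L_S>\e\ell)\le\frac{\lambda^2s\min\{1,\lambda j\}}{\e^2\ell^2}\le C\min\Big\{\frac1F,\,j\Big\}.
\]
On $\bb\cap\{L_S\le\e\ell\}$ we have $S=\tau_r$ and $A_{\tau_r}\le(1-2\e)\ell+\e\ell=F$. Therefore
\[
\PP_h(\bb,\ L_S\le\e\ell)\le e^{1+\e F}\,\EE_h\big[e^{-\a\tau_r-\e A_{\tau_r}};\tau_r<\infty\big].
\]
Now apply Proposition \ref{prop-Laplace}, and use $e^{\e F}c=e^{-\e^2\ell}$, $e^{\e F-\ell}=e^{-F-\e^2\ell}$ and $1\le F\le\ell\le2F$.
\end{proof}

\section{Proof of the main theorem}\label{sect-proof}

Fix a profile $f$ and $\e\in(0,1/10)$. We define one exceptional event $\bb_n$ for each scale, show that only finitely many of them occur, and deduce a lower bound on $\tau_R$. Constants may depend on $\e$ and on the initial distribution, but not on the scale.

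\subsection{Choice of the cutoffs}
Let $r_n=(1+\e)^n$ for $n\ge0$. Put $f_0=1$ and $f_n=f(r_n)$ for $n\ge1$. Let $g_n$ be the function on $[0,r_n]$ whose graph is the lower boundary of the convex hull of the points
\[
(0,0),\ (r_0,f_0),\ \dots,\ (r_n,f_n).
\]
It is convex and piecewise linear, with $g_n(0)=0$ and $g_n(r_n)=f_n$. Its slopes are positive. Its last piece has length at least $\e r_n/2$, so $g_n'\le2f_n/(\e r_n)$. Define the cutoff
\[
\phi_n=\min\Big\{1,\frac{f_n-g_n}{(1-\e)f_n}\Big\}\ \text{ on }[0,r_n],\qquad\phi_n=0\ \text{ on }[r_n,\infty),
\]
and write $\Gamma_n=\Gamma_{\phi_n}$. By convexity $g_n(\e r_n)\le\e f_n$, so $\phi_n=1$ on $[0,\e r_n]$. Thus, almost everywhere,
\begin{equation}\label{eq-slopes}
(1-\e)f_n|\phi_n'|\le g_n'\one_{[0,r_n]},\qquad r_n|\phi_n'|\le C\one_{[\e r_n,r_n]} .
\end{equation}
The intervals $[\e r_n,r_n]$ have bounded overlap, whence
\begin{equation}\label{eq-overlap}
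\sum_{n\ge0}r_n^2(\phi_n')^2\le C\quad\text{a.e.}
\end{equation}
The exceptional events are
\[
\bb_n=\Big\{\tau_{r_n}\le\frac{r_n^2}\e,\quad\int_0^{\tau_{r_n}}\Gamma_n(X_s)\,ds\le\frac{2(1-3\e)}{f_n}\Big\}.
\]
We set $\a_n=\e/r_n^2$. Let $h$ be a bounded probability density with compact support.

\subsection{Borel--Cantelli argument}

\begin{lem}\label{lem-BC}
Under the assumptions of Theorem \ref{thm-main}, $\sum_n\PP_h(\bb_n)<\infty$.
\end{lem}

\begin{proof}
Let $H=\|h\|_\infty\vee1$ and $h^*=\sup_n\a_nR_{\a_n}h\le H$. For large $n$ the support of $h$ lies in $B_{\e r_n}$, and Proposition \ref{prop-crossing} gives
\[
\PP_h(\bb_n)\le Cf_n^2e^{-\e^2f_n}\int(e^{-f_n}+h^*)\,r_n^2\Gamma_n\,d\mu+C\min\Big\{\frac1{f_n},\,j_n\Big\}.
\]
Under (A) we can take $j_n=C/r_n$ by \eqref{eq-slopes}. Under (B) we have $\sum_n1/f_n<\infty$. In either case the last term is summable.

To sum the first term, group the scales by the size of $f_n$. For each integer $k\ge1$, the set $I_k=\{n\ge1:k\le f_n<k+1\}$ is finite. Put $W_k=\sum_{n\in I_k}r_n^2\Gamma_n$. Lemma \ref{lem-energy}, \eqref{eq-overlap} and the volume bound give
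\[
W_k\le C,\qquad\int W_k\,d\mu\le Ce^k .
\]
Using $h^*\le e^{-k}+(h^*-e^{-k})_+$ and \eqref{eq-maximal}, we obtain
\[
\int(e^{-k}+h^*)W_k\,d\mu\le C+C\int_{e^{-k}}^H\mu(h^*>s)\,ds\le Ck .
\]
Hence the sum of the first terms is at most $C\sum_kk^3e^{-\e^2k}<\infty$.
\end{proof}

\subsection{Combining the scales}
The next lemma uses neither the volume bound nor (A) or (B).

\begin{lem}\label{lem-combine}
If $\sum_n\PP_h(\bb_n)<\infty$, then $\PP_h$-a.s.
\[
\liminf_{R\to\infty}\frac{\tau_R}{\Psi(R)}\ge\frac{1-5\e}{(1+2\e)(1+\e)^2}.
\]
\end{lem}

\begin{proof}
Almost surely there is $n_*$ such that $\bb_n$ does not occur for $n>n_*$. Fix $n$. Let $0=x_0<x_1<\dots<x_m=r_n$ be the endpoints of the maximal linear pieces of $g_n$, and let $b_1<\dots<b_m$ be their slopes. For $i\ge1$ we have $x_i=r_{n_i}$ for some $n_i\le n$, and $g_n=g_{n_i}$ on $[0,x_i]$. Define the weights
\[
\omega_i=b_i^{-2}-b_{i+1}^{-2}>0,\qquad\text{where }b_{m+1}^{-2}=0 .
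\]
They are chosen so that
\begin{equation}\label{eq-weights}
\sum_{i=1}^m\omega_i\one_{[0,x_i]}=(g_n')^{-2}\quad\text{a.e.\ on }[0,r_n].
\end{equation}
By \eqref{eq-slopes}, \eqref{eq-weights} and Lemma \ref{lem-energy},
\begin{equation}\label{eq-budget}
(1-\e)^2\sum_{i=1}^m\omega_if_{n_i}^2\Gamma_{n_i}\le1\quad\mu\text{-a.e.}
\end{equation}
We have $f_{n_i}=\int_0^{x_i}g_n'\,dr$ and $b_1=f_{n_1}/x_1\ge1/x_1$. So \eqref{eq-weights} also gives, for $0\le p\le m$,
\begin{equation}\label{eq-sums}
\sum_{i=1}^m\omega_if_{n_i}=\int_0^{r_n}\frac{dr}{g_n'},\qquad
\sum_{i=1}^p\omega_if_{n_i}\le\int_0^{x_p}\frac{dr}{g_n'}\le x_p^2 .
\end{equation}

Suppose that $\tau_{r_n}<\infty$. Let $p$ be the largest $i\ge1$ for which $n_i\le n_*$ or $\tau_{x_i}>x_i^2/\e$, and let $p=0$ if there is none. Then
\[
x_p^2\le r_{n_*}^2+\e\tau_{r_n}.
\]
For $i>p$ the event $\bb_{n_i}$ fails although its first condition holds, so its second condition fails. Almost surely, $X$ spends no time in the $\mu$-null set on which \eqref{eq-budget} is false. Integrating \eqref{eq-budget} along the path and using \eqref{eq-sums}, we find
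\begin{align*}
\tau_{r_n}&\ge(1-\e)^2\sum_{i>p}\omega_if_{n_i}^2\int_0^{\tau_{x_i}}\Gamma_{n_i}(X_s)\,ds\\
&\ge2(1-5\e)\sum_{i>p}\omega_if_{n_i}\ \ge\ (1-5\e)\int_0^{r_n}\frac{2\,dr}{g_n'}-2x_p^2 .
\end{align*}

The function $g_n(\cdot/(1+\e))$ is admissible on $[0,r_{n+1}]$. Indeed, it is at most $f_0=1$ on $[0,r_1]$, and at most $f(r_i)$ on $[r_i,r_{i+1}]$ for $1\le i\le n$. Hence $\Psi(r_{n+1})\le(1+\e)^2\int_0^{r_n}2\,dr/g_n'$, and we arrive at
\[
(1+2\e)\tau_{r_n}\ge\frac{1-5\e}{(1+\e)^2}\Psi(r_{n+1})-2r_{n_*}^2 .
\]
This is trivially true when $\tau_{r_n}=\infty$. The lemma follows, because $\tau_R$ and $\Psi(R)$ are monotone in $R$ and $\Psi(R)\to\infty$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-main}]
Combine Lemmas \ref{lem-BC} and \ref{lem-combine}, and let $\e\to0$. This gives $\liminf_R\tau_R/\Psi(R)\ge1$, $\PP_h$-a.s. In particular $\tau_R\to\infty$, so $\zeta=\infty$ by \eqref{eq-lifetime}. Given $\eta>0$, for all large $t$ the radius $R=\Psi^{-1}((1+\eta)t)$ satisfies $\tau_R>t$, and thus $\rho(X_t)\le R$. This proves \eqref{eq-main}, $\PP_h$-a.s.

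Let $u(x)$ be the $\PP_x$-probability that $\zeta=\infty$ and \eqref{eq-main} holds. As $h$ was arbitrary, $u=1$ $\mu$-a.e. The event is shift invariant, so $P_tu=u$ for all $t$. Thus $u$ is excessive and hence finely continuous. It follows that $u=1$ q.e.\ \cite[Lemma 4.1.5]{FOT}. On a manifold $P_t(x,\cdot)\ll\mu$, so $u(x)=P_t1(x)\to1$ as $t\to0$, for every $x$.
\end{proof}

\subsection{Two variants}

\begin{proof}[Proof of the upper bound in Theorem \ref{thm-graph}]
Fix a vertex $o$ and let $h=\one_{\{o\}}/\mu(o)$. By Lemma \ref{lem-combine} and the preceding proof, it suffices to show that $\sum_n\PP_o(\bb_n)<\infty$. Let $n$ be large, and write $\a=\a_n$.

Consider the shells $\Sigma_k=\{ks_0<\rho\le(k+1)s_0\}$ for the integers $k$ with $\rho(o)\le ks_0\le\e r_n-s_0$. There are at least $r_n/C$ such $k$, and $\int\a R_\a h\,d\mu\le1$. So one of them satisfies $\int_{\Sigma_k}\a R_\a h\,d\mu\le C/r_n$. Since $\inf_x\mu(x)>0$, we get $\a R_\a h\le C/r_n$ on this $\Sigma_k$.

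Let $\sigma=\tau_{ks_0}$ and
\[
h_n(x)=\mu(x)^{-1}\,\EE_o[e^{-\a\sigma};\ \sigma<\infty,\ X_\sigma=x].
\]
As the jumps of $\rho$ are at most $s_0$, the function $h_n$ is supported in $\Sigma_k\subseteq B_{\e r_n}$. By symmetry and the strong Markov property,
\[
\mu(y)R_\a h_n(y)=\EE_o\int_\sigma^\infty e^{-\a t}\one_{\{y\}}(X_t)\,dt\le\mu(y)R_\a h(y).
\]
Hence \eqref{eq-H} holds for $h_n$ with $H=C/r_n$.

On $\bb_n$ we have $\a\sigma\le1$, and the path shifted by $\sigma$ again belongs to $\bb_n$. Therefore $\PP_o(\bb_n)\le e\,\PP_{h_n}(\bb_n)$. Lemma \ref{lem-energy} gives $r_n^2\Gamma_n\le C$ and $\int r_n^2\Gamma_n\,d\mu\le Cr_ne^{f_n}$. Also $\int\a R_\a h_n\,d\mu\le1$. Proposition \ref{prop-crossing} now yields
\[
\PP_o(\bb_n)\le Cf_n^2e^{-\e^2f_n}+C/r_n .
\]
This is summable, because $f_n/\log n\to\infty$.
\end{proof}

Profiles are unbounded by definition. The remaining case of bounded volume needs no assumption on the jumps.

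\begin{prop}\label{prop-finite}
If $\mu(V)<\infty$, then for q.e.\ $x$ we have $\PP_x$-a.s.\ that $\zeta=\infty$ and $\rho(X_t)=o(\sqrt t)$.
\end{prop}

\begin{proof}
In this proof let $\phi_n$ be the cutoff that falls linearly from $1$ to $0$ on $[2^{n-1},2^n]$. Lemma \ref{lem-energy} gives $\sum_n4^n\int\Gamma_{\phi_n}d\mu\le8\mu(V)$. Let $A^n$ be the process $A$ for $\phi_n$ and $\lambda=2$, and write $T_n=\tau_{2^n}$. Proposition \ref{prop-Laplace}, with $a=\ell=1$ and $\a=4^{-n}$, shows that
\[
\sum_n\EE_h\big[\exp(-4^{-n}T_n-A^n_{T_n});\ T_n<\infty\big]<\infty .
\]
For each $K>0$ we also have $\EE_h[A^n_{4^nK}]\le\|h\|_\infty4^nK\int\Gamma_{\phi_n}d\mu$. This is summable, so $A^n_{4^nK}\to0$ a.s. Together these facts imply that $T_n\le4^nK$ for only finitely many $n$. Hence $\tau_R/R^2\to\infty$, $\PP_h$-a.s., and we conclude as in the proof of Theorem \ref{thm-main}.
\end{proof}

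\section{Examples}\label{sect-examples}

We now construct the chains that show optimality. On a weighted tree, suppose that removing the edge $xy$ leaves $x$ in a finite component $S$. We use the standard fact that the mean time to reach $y$ from $x$ is then $\mu(S)/w(x,y)$.

\subsection{Birth and death chains}
The near minimizers in \eqref{eq-Psi} depend on $R$. Following the idea of \cite{BP,Vir}, we concatenate them along a sparse sequence of radii.

\begin{lem}\label{lem-g}
There is a function $g$ on $[0,\infty)$ with $g(0)=0$ that is admissible on every $[0,R]$ and satisfies
\[
\liminf_{R\to\infty}\frac1{\Psi(R)}\int_0^R\frac{2\,dr}{g'(r)}\le1 .
\]
\end{lem}

\begin{proof}
Start with $S_0=0$. Suppose that $g$ has been defined on $[0,S_k]$, with $g(S_k)<f(S_k)$ and $\int_0^{S_k}dr/g'<\infty$. Let $\eta=1/(k+4)$, and choose $S>S_k+1$ with $f(S_k)\le\eta f(S)$. Extend $g$ linearly to $[S_k,S]$ so that $g(S)=f(S_k)$.

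For $R>S$ take $\tilde g$ admissible on $[0,R]$ with $\int_0^R2\,dr/\tilde g'\le\Psi(R)+1$, and set
\[
g=g(S)+(1-2\eta)(\tilde g-\tilde g(S))\le(1-\eta)f\quad\text{on }[S,R].
\]
Then $\int_0^R2\,dr/g'\le C_k+\Psi(R)/(1-2\eta)$, where $C_k$ does not depend on $R$. Choose $S_{k+1}=R$ so large that this is at most $\Psi(R)/(1-3\eta)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-sharp}(1) and of the equality case in Theorem \ref{thm-graph}]
Take $g$ from Lemma \ref{lem-g}. Put $U(r)=e^{g(r)}$ for Theorem \ref{thm-sharp}(1), and $U(r)=(1+r)e^{g(r)}$ for Theorem \ref{thm-graph}. Choose points $0=x_0<x_1<\cdots\to\infty$ such that, with $U_k=U(x_k)$,
\[
\sigma_k:=x_{k+1}-x_k\le1,\qquad d_k:=\log(U_{k+1}/U_k)\to0 .
\]
In the first case any sufficiently fine mesh will do. In the second case we have $U'\ge1$, and we define $x_k$ by $U_k=k+1$.

On $\{0,1,2,\dots\}$, give the edge $(k,k+1)$ the length $\sigma_k$, so that $\rho(k)=x_k$. Define the weights by
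\[
w(k,k+1)=\frac{U_{k+1}-U_k}{2\sigma_k^2},\qquad\mu(\{0,\dots,k\})=\frac{U_k+U_{k+1}}2 .
\]
Then $\mu(k)=w(k-1,k)\sigma_{k-1}^2+w(k,k+1)\sigma_k^2$ for $k\ge1$, and $\mu(0)\ge w(0,1)\sigma_0^2$. So the path metric is adapted. Also $\mu(B_r)\le CU(r)$, which is the required volume bound. In the second case $\mu(k)=1$ for $k\ge1$, and we lower $\mu(0)$ from $3/2$ to $1$. This keeps the metric adapted and can only decrease the mean times below.

Let $T_k$ be the hitting time of $k$. Since $(\log U)'\ge g'$, the Cauchy--Schwarz inequality gives $\sigma_k^2\le d_k\int_{x_k}^{x_{k+1}}dr/g'$. Hence
\[
\EE_k[T_{k+1}]\le\sigma_k^2\coth\frac{d_k}2\le\frac{d_k}2\coth\frac{d_k}2\int_{x_k}^{x_{k+1}}\frac{2\,dr}{g'} .
\]
As $d_k\to0$, we get $\EE_0[T_k]\le(1+o(1))\int_0^{x_k}2\,dr/g'$. For $x_k\le R<x_{k+1}$, Lemma \ref{lem-Psi}(1) gives $\Psi(x_k)\ge(1-o(1))\Psi(R)$. By Lemma \ref{lem-g} and Fatou's lemma,
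\[
\EE_0\Big[\liminf_{k\to\infty}\frac{T_k}{\Psi(x_k)}\Big]\le1 .
\]
By the upper bound already proved, the lower limit is at least $1$ a.s. It therefore equals $1$ a.s., and so equality holds in \eqref{eq-main}.
\end{proof}

\subsection{Trees with long edges}

\begin{proof}[Proof of Theorem \ref{thm-sharp}(2)]
Let $x_0=0$ and $x_1=1$. For $j\ge2$ let $x_j$ be the least power of two with $x_j\ge2x_{j-1}$ and $f(x_j)\ge j$. Put $l_j=x_{j+1}-x_j\ge x_{j+1}/2$. We claim that
\begin{equation}\label{eq-diverge}
\sum_{j\ge1}\frac1{f(jx_{j+1})}=\infty .
\end{equation}
If $x_j=2x_{j-1}$ for all large $j$, then eventually $jx_{j+1}\le4^j$, and \eqref{eq-diverge} follows from the failure of (B). Otherwise $f(x_k/2)<k$ for infinitely many $k$. For large such $k$ and $k/3\le j\le2k/3$, we have $jx_{j+1}\le k2^{1-k/3}x_k\le x_k/2$. These $j$ contribute at least $1/4$ to the series, and again \eqref{eq-diverge} holds.

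Choose $\eta_j\in(0,1]$ tending to $0$ so slowly that the numbers $p_j=\eta_j^2/f(jx_{j+1})$ have an infinite sum. Let $S=\{j\ge1:p_j\ge j^{-2}\}$. Then $\sum_{j\in S}p_j=\infty$, and
\[
L_j:=l_j/\sqrt{p_j}\le jx_{j+1}\qquad(j\in S).
\]

Take a half-line $z_0,z_1,\dots$ in which the edge $z_jz_{j+1}$ has length $l_j$ and weight $2^j/l_j^2$. For $j\in S$, attach a leaf $y_j$ to $z_j$ by an edge of length $L_j$ and weight $2^j/L_j^2$. Let $\mu(z_j)=\mu(y_j)=3\cdot2^j$, and let $\rho$ be the distance from $z_0$. The path metric is adapted. The jump rates are bounded, so the chain is conservative. For $x_j\le r<x_{j+1}$ we have $\mu(B_r)\le12\cdot2^j\le12e^{f(r)}$.

Start the chain at $z_0$. For $j\in S$, let $\xi_j$ be the hitting time of $\{y_j,z_{j+1}\}$, and let $E_j=\{X_{\xi_j}=y_j\}$. Both vertices are first entered from $z_j$. Hence $E_j$ has probability $p_j/(1+p_j)$ and is independent of $\xi_j$ and of the path before $\xi_j$. In particular the events $E_j$ are independent. Moreover,
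\[
\EE[\xi_j]\le12\sum_{i\le j}l_i^2\le12x_{j+1}^2\le48\,l_j^2,\qquad\text{so}\quad\PP(\xi_j>l_j^2/\eta_j)\le48\eta_j .
\]
Let $m_n=\sum_{j\in S,\,j\le n}\PP(E_j)$, which tends to infinity. The number of $j\le n$ for which $E_j$ occurs is $(1+o(1))m_n$ in probability. The expected number of those that also have $\xi_j>l_j^2/\eta_j$ is $o(m_n)$. Consequently, a.s.\ there are infinitely many $j$ for which $E_j$ occurs and $\xi_j\le l_j^2/\eta_j$. For these $j$, Lemma \ref{lem-Psi}(1) gives
\[
\frac{\Psi(\rho(X_{\xi_j}))}{\xi_j}\ge\frac{2L_j^2}{f(L_j)}\cdot\frac{\eta_j}{l_j^2}\ge\frac{2\eta_j}{p_jf(jx_{j+1})}=\frac2{\eta_j}\to\infty .
\]
Since $\xi_j\to\infty$, the proof is complete.
\end{proof}

\subsection{Explicit rates}

\begin{proof}[Proof of Corollary \ref{cor-explicit}]
Apply Theorems \ref{thm-main}, \ref{thm-sharp} and \ref{thm-graph} to the profiles below. The function $\Psi$ is computed by Lemma \ref{lem-Psi}(3) and (4).
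\[
\renewcommand{\arraystretch}{1.3}
\begin{array}{l|l}
f(r)-1&\Psi(R)\text{ as }R\to\infty\\ \hline
D\log\log(e+r)&\sim2R^2/(D\log\log R)\\
D\log(1+r)&\sim2R^2/(D\log R)\\
Kr^\beta,\ 0<\beta\le1&\sim2R^{2-\beta}/K\\
Kr^\beta,\ 1\le\beta<2&\sim2R^{2-\beta}/(K\beta(2-\beta))\\
Kr^2&\sim K^{-1}\log R\\
Kr^2\log(e+r)&\sim K^{-1}\log\log R
\end{array}
\]
Condition (B) holds in the last four rows. For graphs with $\inf_x\mu(x)>0$, use the second row with $D-1$ in place of $D$. Inverting $\Psi$ gives the stated bounds.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor-integral}]
For $c<1$, take $f(r)=\log(e\vee\mu(B_r))$ in Theorem \ref{thm-main} and use $\Psi\ge I$.

For $c>1$, take the chain of Theorem \ref{thm-sharp}(1) with $f(r)=1+r^2$. It satisfies $\limsup t^{-1}\log\rho(X_t)=1$, so $\mu(V)=\infty$ by Proposition \ref{prop-finite}. Since $\psi(R)\ge(c-o(1))\log R$, we get $\limsup\psi(\rho(X_t))/t\ge c>1$. Hence $\psi^{-1}$ is not an upper rate function.
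\end{proof}

\end{document}
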